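# HOW CLOSE A ONE-ATOM MASER CAN COME TO A FOCK STATE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least steady-state infidelity of a Fock state $|n\rangle$ in the micromaser, optimized over the atomic flux and over a bounded range of Rabi angles. The theory retains thermal photons, random arrivals, a spread of transit times and cavity damping during the transit. It is asymptotically exact when the temperature, spread and damping are small, whatever their relative sizes. We prove that a trapping state survives only below a critical flux, which we give in closed form. Above it the photon number jumps to a large value. When thermal photons are the main imperfection, the least infidelity is $n(n+1)(k_BT/\hbar\omega)^2/eG$, where $G$ is the probability that an atom replaces a lost photon. The error thus falls only as a power of the temperature, although the thermal photon number falls exponentially. Damping during the transit can change this quadratic law into a linear one.

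## I. INTRODUCTION

The one-atom maser, or micromaser, has produced sub-Poissonian radiation [1], trapping states [2] and, in pulsed operation, photon number states [3]. In these experiments excited Rydberg atoms cross a superconducting cavity one at a time. Let $g$ be the coupling and $\tau$ the transit time. If the Rabi angle $\theta=g\tau$ satisfies $\sin(\theta\sqrt{n+1})=0$, an atom that meets $n$ photons leaves without emitting. In the idealized theory at zero temperature, a strong pump then drives the field to the Fock state $|n\rangle$ [4,5].

Nayak [6] simulated the dynamics with thermal photons, random arrivals and damping during the transit. He found that the photon distribution keeps a finite width, and concluded that a Fock state cannot be generated. That evidence is numerical and concerns particular parameters. It does not say how small the error can be made, or how fast it falls as the apparatus improves.

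The analytic results known to us leave these questions open. The product formula of Filipowicz, Javanainen and Meystre [4] omits the damping during the transit. Its large-pump phases were found in a continuum limit in which trapping is lost, and trapping at finite temperature was examined at particular fluxes [5,7]. General control theory gives lower bounds on the infidelity, but these are not in general attained [8]. We borrow two ideas from earlier work. One is the effective potential for the photon number [4,7]. The other is the arithmetic of the photon numbers at which emission vanishes, the Rabi resonances of Bruneau and Pillet [9].

In the following, we prove matching upper and lower bounds on the infidelity for the full dynamics of Ref. [6], with a spread of transit times added. A stronger pump repairs losses faster, but it also amplifies the rare excursions past the trap. These excursions meet further traps at $4(n+1),\,9(n+1),\ldots$. The competition between gain and traps fixes the critical flux, Eq. (15), and through it the least infidelity, Eq. (24).

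## II. THE FORMALISM

Each atom enters in its upper state and stays for a time $\tau(1+\sigma\xi)$. The variables $\xi$ are independent, with a fixed bounded distribution of mean 0 and variance 1. Between atoms the cavity is empty for independent exponential times of mean $1/r$. The state obeys

$$\dot\rho=-i[H,\rho]+2\kappa(1+\bar n)\mathcal D[a]\rho+2\kappa\bar n\,\mathcal D[a^\dagger]\rho ,\tag{1}$$

where $\mathcal D[a]\rho=a\rho a^\dagger-\frac12\{a^\dagger a,\rho\}$ and $\bar n=(e^{\hbar\omega/k_BT}-1)^{-1}$. During a transit $H=g(aS^++a^\dagger S^-)$, and otherwise $H=0$. We put

$$N=r/2\kappa,\qquad h=2\kappa\tau,\qquad u=r\tau=hN,\qquad M=n+1 .$$

The target $n\ge1$ is fixed, and $\theta$ lies in a fixed compact interval $I\subset(0,\infty)$. All limits are taken along arbitrary sequences with

$$\bar n\to0,\qquad\sigma\to0,\qquad\kappa/g\to0,\qquad \bar n+\sigma^2>0 .$$

Inequalities hold sufficiently far along the sequence, and $A\sim B$ means $A/B\to1$. The letters $c,C$ denote positive constants that do not change along it.

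Equation (1) is phase covariant, so the photon statistics evolve on their own. Let $\Phi_t(k,l)$ be the probability of $l$ photons at time $t$ into a transit that began with $k$ photons. Averaging over $\xi$, define

$$\Phi=\mathbb E\,\Phi_{\tau(1+\sigma\xi)},\qquad \bar\Phi=\tau^{-1}\,\mathbb E\int_0^{\tau(1+\sigma\xi)}\Phi_t\,dt .$$

Count only the time during which the cavity is empty, in units of $1/2\kappa$. The photon number is then a Markov chain. It has the reservoir rates $(1+\bar n)k$ down and $\bar n(k+1)$ up, and the atomic rates $N\Phi(k,l)$.

The excitation number $K=a^\dagger a+S^+S^-$ obeys $d\langle K\rangle/dt\le2\kappa\bar n$ during a transit. The drift of the chain is therefore at most $N(1+h\bar n)+\bar n-k$. The vacuum can be reached from every state, so Foster's criterion gives a unique stationary distribution $p$, with mean at most $2N+1$. Arriving atoms see $p$, and departing atoms leave $p\Phi$. The steady-state distribution, averaged over all times, is

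$$P=\frac{p+u\,p\bar\Phi}{1+u}.\tag{2}$$

To bound $\Phi_t$, we unravel Eq. (1) into quantum jumps. A transit that meets $k$ photons starts with $K=k+1$. Between jumps $K$ is constant, and the photon number is $K$ or $K-1$. At $K=l$ the jump rates are at most $2\kappa(1+\bar n)l$ downward and $2\kappa\bar n(l+1)$ upward.

Suppose that $i$ specified first passages must occur in succession within time $t$, at rates not exceeding $\nu_1,\dots,\nu_i$. Integration over the ordered passage times bounds the probability by $\nu_1\cdots\nu_i\,t^i/i!$. Apply this to a descent of $K$ from $X+1$ to $m$, and to an ascent from $m-i$ to $m$. It gives

$$\sum_{l<m}\Phi_t(k,l)\le\binom{X+1}{m}(2h)^{X+1-m}\qquad(k\ge X\ge m\ge1),\tag{3}$$

$$\sum_{l\ge m}\Phi_t(m-1-i,l)\le\binom mi(2h\bar n)^i\qquad(i\ge1).\tag{4}$$

Without a jump, the evolution at $K=m$ is a damped two-level problem. With $\mu=\kappa(1+2\bar n)/2$, the probability of emission without a jump is

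$$e^{-2\kappa t[(1+2\bar n)m-1/2]}\;\frac{g^2m}{g^2m-\mu^2}\,\sin^2\!\big(t\sqrt{g^2m-\mu^2}\big).$$

Let $\alpha_m$ be its average at the exit. Put $\zeta=\mu\tau$, which is of order $\kappa/g$ and at most $h$. Then

$$e^{-3hm}s_m\le\alpha_m\le s_m,\qquad s_m=\mathbb E\sin^2[(1+\sigma\xi)\phi_m],\qquad\phi_m=\sqrt{\theta^2m-\zeta^2}.\tag{5}$$

The same solution, together with Eqs. (3) and (4), gives uniformly in $k$

$$\Phi_t(k,n)=\mathbf 1_{k=n}\cos^2(gt\sqrt M)+\mathbf 1_{k=n-1}\sin^2(gt\sqrt n)+O(h).\tag{6}$$

The chain can move by several photons at once, so we cannot use detailed balance. We use instead the balance of probability flux between photon numbers below $m$ and the rest:

$$\sum_{k<m}p_kU(k,m)=\sum_{k\ge m}p_kD(k,m).\tag{7}$$

Here $U(k,m)$ is the total rate from $k$ to numbers $\ge m$, and $D(k,m)$ is the total rate to numbers $<m$. Put $\lambda_m=N\alpha_m+\bar nm$. A transit starting from $m-1$ photons contains an upward jump with probability at most $2h\bar n(m+1)$. Hence

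$$\lambda_m\le U(m-1,m)\le\lambda_m+2u\bar n(m+1),\qquad U(m-1-i,m)\le N\binom mi(2h\bar n)^i\quad(i\ge1).\tag{8}$$

Also $D(m,m)\ge m$, and for $k\ge X\ge m$,

$$D(k,m)\le d(X,m):=(1+\bar n)m\,\mathbf 1_{m=X}+N\binom{X+1}{m}(2h)^{X+1-m}.\tag{9}$$

For fixed $m$ and $u\le1$, Eq. (7) therefore implies

$$mp_m\le\lambda_mp_{m-1}+C\bar n,\tag{10}$$

$$\lambda_mp_{m-1}\le[m+C(u+\bar n)]\,p_m+Cuh.\tag{11}$$

We also need a bound that reaches photon numbers of order $N$. For $u\le1$ and integers $0\le k<X\le N$, we claim that

$$p_k\le e^{C(u+\bar n)X}\prod_{m=k+1}^X\Big(\frac{Ns_m}{m}+\bar n\Big)^{-1}.\tag{12}$$

We may assume that the $\lambda_m$ involved are positive. Define weights recursively by

$$W_k=1,\qquad w_m=W_{m-1}/\lambda_m,\qquad W_j=\sum_{m=k+1}^jw_m\,d(j,m)\quad(j>k).$$

Equations (7)–(9) give $\lambda_mp_{m-1}\le\sum_{j=m}^{X-1}p_j\,d(j,m)+d(X,m)$. Multiply by $w_m$ and sum over $k<m\le X$. The terms $W_jp_j$ with $k<j<X$ cancel, leaving $p_k\le W_X$.

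Now $W_j\ge jw_j$ and $\lambda_j\le2N$ for $k<j\le X$. Therefore $w_{j-i}\le w_j(2N)^i(j-i-1)!/(j-1)!$. Moreover,

$$\binom{j+1}{i+1}\frac{(j-i-1)!}{(j-1)!}=\frac{(j+1)j}{(i+1)!\,(j-i)}\le\frac{j+1}{i!}.$$

It follows that

$$W_j\le w_j\big[(1+\bar n)j+2u(j+1)e^{4u}\big]\le(1+\bar n+Cu)\,\frac{j}{\lambda_j}\,W_{j-1}.$$

Iterating, and using Eq. (5) with $hX\le u$, proves Eq. (12).

## III. ONE-ATOM MASER DYNAMICS NEAR A TRAPPING CONDITION

The trapping angles for $|n\rangle$ are $\theta_q=q\pi/\sqrt M$, with $q=1,2,\ldots$. We call $m\ge1$ a *barrier* if $\sin(\theta_q\sqrt m)=0$. We call $\theta_q$ *proper* if there is no barrier below $M$, so that it does not trap a smaller photon number first.

At a barrier $\sqrt{m/M}$ is rational. If its reduced denominator is $k$, then $k$ divides $q$ and $k^2$ divides $M$, so $M/k^2$ is also a barrier. The barriers of a proper angle are thus exactly $m=j^2M$. The angle $\theta_1$ is always proper, and all $\theta_q$ are proper when $M$ is squarefree.

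Throughout Secs. III and IV we assume that $\theta$ tends to a proper $\theta_q$, that $N\to\infty$ and that $u\to0$. In particular $\zeta=o(1/N)$. Section V shows that high fidelity forces these limits.

The heights of the barriers will be measured by

$$L=-\ln(\bar n+\sigma^2),\qquad b=-\ln\big[\bar n+\sigma^2+(\kappa/g)^4\big],\qquad\beta=b/\sqrt M.\tag{13}$$

We shall find that the logarithmic weight of $x$ photons is described by

$$F_N(x)=x\ln\frac{eN}{4x}-L-\beta\sqrt x.\tag{14}$$

Let $N_c$ be the largest $N$ for which $F_N\le0$ everywhere. Minimizing $(4x/e)\exp[(L+\beta\sqrt x)/x]$ over $x$ gives

$$N_c=4x_*\exp\frac{\beta}{2\sqrt{x_*}},\qquad\sqrt{x_*}=\frac\beta4+\sqrt{\frac{\beta^2}{16}+L}.\tag{15}$$

We note that $L\le x_*$, $\beta\le2\sqrt{x_*}$ and $4x_*\le N_c\le4ex_*$. Also $F_N(x_*)=x_*\ln(N/N_c)$. Since $b\le L$, we have $N_c=O(L^2)$.

Consider first the photon numbers that are not barriers. For these, $|q^2m-Mi^2|\ge1$ for every integer $i$. Taking $i$ nearest to $q\sqrt{m/M}$ gives

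$$|\sin(\theta_q\sqrt m)|\ge c/\sqrt m.\tag{16}$$

By Fejér's theorem, $\theta_q\sqrt m$ is uniformly distributed modulo $\pi$ [10]. The mean of $\ln\sin^2$ over a period is $-\ln4$, so we obtain

$$\frac1X\sum_{m\le X,\ m\ \text{not a barrier}}\ln\sin^2(\theta_q\sqrt m)\to-\ln4\qquad(X\to\infty),\tag{17}$$

provided the logarithmic singularity can be cut off. To see that it can, note that the $m\le X$ with $|\sin(\theta_q\sqrt m)|\le y$ lie in $O(\sqrt X)$ intervals of length $O(y\sqrt X)$. By Eq. (16), all of them are barriers unless $y\ge c/\sqrt X$. So at most $CyX$ of them are not barriers, for every $0<y\le1$. Their contribution to the average is $O(y+y|\ln y|)$ uniformly in $X$, which proves Eq. (17).

Consider next a barrier $m=j^2M$. Put $\delta=\theta\sqrt M-q\pi$ and $\Delta=\theta^2M-q^2\pi^2$. The phase mismatch is

$$\psi_j=\phi_m-jq\pi=\frac{j^2\Delta-\zeta^2}{\phi_m+jq\pi}=j\delta+O(\zeta^2).\tag{18}$$

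We always have $s_m\le\psi_j^2+\sigma^2\phi_m^2$, and the two sides are asymptotically equal when $j(|\delta|+\sigma)\to0$. We call the maser *tuned* if $\Delta=\zeta^2$. In that case $\psi_1=0$, $\delta=O(\zeta^2)$ and $0\le\psi_j\le j\zeta^2$.

Damping during the transit prevents two barriers from being closed at once. For $i<j\le J$,

$$j^2(i^2\Delta-\zeta^2)-i^2(j^2\Delta-\zeta^2)=-(j^2-i^2)\zeta^2,$$

while $(j^2-i^2)/(j^2+i^2)\ge1/2J$. Hence $|j^2\Delta-\zeta^2|\ge\zeta^2/2J$, and so $|\psi_j|\ge c\zeta^2/J^2$, for all but at most one $j\le J$. This is why the two heights $L$ and $b$ appear.

We now bound from below the product

$$\Pi_N(X)=\prod_{m=M}^X\big(Ns_m/m+\bar n\big).$$

*Suppose $|\delta|+\sigma>N^{-2}$.* Take $X$ fixed. The factors at barriers are at least $cN^{-3}$ by Eq. (18), and the others are at least $cN$. Thus $\Pi_N(X)\ge cN^{X-n-4\sqrt X}$, which diverges for a sufficiently large fixed $X$.

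*Suppose $|\delta|+\sigma\le N^{-2}$.* Take $cN\le X\le N$. All the phases in $s_m$ differ from $\theta_q\sqrt m$ by $O(N^{-3/2})$. Away from barriers, Eq. (16) then gives $s_m=[1+O(1/N)]\sin^2(\theta_q\sqrt m)$. By Eq. (17) and Stirling's formula, these factors contribute at least $X\ln(eN/4X)-o(N)$ to $\ln\Pi_N$.

There are $J=\lfloor\sqrt{X/M}\rfloor$ barriers. Each contributes a factor of at least $(\psi_j^2+\sigma^2+\bar n)/2\ge e^{-L}/2$. All but one contribute at least $cN^{-2}e^{-b}$. Therefore

$$\ln\Pi_N(X)\ge F_N(X)-o(N).\tag{19}$$

For the opposite estimate, let the maser be tuned and let $N\le AN_c$ with $A$ fixed. Then $N^4e^{-L}\to0$ and $\ln^2N=o(L)$. Set $R_m=1$ for $m\le n$. For $m\ge M$ set

$$R_m=\frac{Ns_m}{m}+\begin{cases}N^3e^{-L}&\text{at a barrier},\\ 1/N&\text{otherwise}.\end{cases}$$

Write $B_m=\prod_{l\le m}R_l$ and $p_*=\max_{k\le n}p_k$. We show by induction that

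$$p_m\le p_*B_m\qquad(m\le N^3).\tag{20}$$

This holds for $m\le n$. For $m\ge M$, Eqs. (7) and (8) give

$$p_m\le\Big(\frac{Ns_m}{m}+5\bar n\Big)p_{m-1}+2\bar n\sum_{i\ge1}(2h\bar nm)^{i-1}p_{m-1-i}.$$

Every $R_l$ is at least $N^3\bar n$, so $2h\bar nm\le R_l/2$. The last sum is then at most $2p_*B_{m-2}$, and

$$p_m\le p_*B_{m-1}\Big(\frac{Ns_m}{m}+5\bar n+\frac{4\bar n}{R_{m-1}}\Big).$$

If $m$ is a barrier, then $m-1$ is not, and the last two terms total at most $(5+4N)\bar n\le N^3e^{-L}$. Otherwise they total at most $5\bar n+4N^{-3}\le1/N$. This proves Eq. (20).

For $m>4N$ we have $R_m\le1/2$. The total weight beyond $N^3$ is at most $3/N^2$, by the bound on the mean. For the remaining range we claim that, for any fixed $\eta>0$,

$$\ln B_m\le\max\big\{-L/2,\ F_N(m)+\eta(m+L+\beta\sqrt m)\big\}\qquad(M\le m\le4N).\tag{21}$$

Tuning gives $R_M\le CN^3e^{-L}$, and $R_l\le CN^3e^{-b}$ at the later barriers. For $m$ below any fixed $m_1$, this yields $\ln B_m\le-L+O(\ln N)\le-L/2$. For general $m$, the barriers contribute at most

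$$-L-\beta\sqrt m+2b+C\sqrt m\ln N .$$

The other factors obey $R_l\le(N/l)[\sin^2(\theta_q\sqrt l)+\eta']$ for any fixed $\eta'>0$. Choose $\eta'$ small and $m_1$ large. Uniform distribution then bounds their contribution, for $m\ge m_1$, by

$$m\ln(eN/4m)+\eta m/2+C\sqrt m ,$$

where the last term accounts for the omitted indices. Finally, $2b\le\eta\beta\sqrt m$ if $m_1$ is large enough, and $C\sqrt m\ln N\le\eta m/2+\eta L$. This proves Eq. (21).

## IV. ONE-ATOM MASER DYNAMICS BELOW AND ABOVE THE CRITICAL FLUX

Fix $0<\epsilon<1$. First let the maser be tuned, with $N\le(1-\epsilon)N_c$. Choose $\eta$ so small that $(1-\epsilon)e^\eta\le z^2$, where $z=1-2\eta>0$. The inequality $F_{N_c}(m/z^2)\le0$ implies

$$m\ln\frac{ez^2N_c}{4m}\le z(L+\beta\sqrt m).$$

The second entry in Eq. (21) is therefore at most $-\eta L$. Hence

$$\sum_{m>n}p_m\le CNe^{-cL}+3/N^2=o(1/N).$$

For $m\le n$ we have $\lambda_m\sim N\sin^2(\theta_q\sqrt m)$, which is of order $N$ because the angle is proper. Applying Eq. (11) successively from $m=n$ downward gives $p_{n-1}=O(1/N)$ and $p_k=O(1/N^2)$ for $k\le n-2$. Equations (10) and (11) at $m=n$ then give

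$$1-p_n\sim p_{n-1}\sim\frac{n}{NG_q},\qquad G_q=\sin^2(\theta_q\sqrt n).$$

By Eq. (6), $\bar\Phi(n,n)\to1/2$. Substituting in Eq. (2), we find that **for $N\le(1-\epsilon)N_c$ the tuned maser has**

$$1-P_n\sim\frac{n}{NG_q}+\kappa\tau N.\tag{22}$$

The first term arises from waiting for an atom to replace a lost photon. The second arises from the Rabi cycles of the atoms that find nothing to replace. If the field is examined only as an atom leaves, as in Ref. [6], Eq. (6) and $h+\sigma^2=o(1/N)$ give instead

$$1-(p\Phi)_n\sim\frac nN\cot^2(\theta_q\sqrt n).\tag{23}$$

Next let $N\ge N_1:=(1+\epsilon)N_c$, with no tuning assumed. We have $\Pi_N\ge\Pi_{N_1}$, and we apply the two lower estimates of Sec. III with $N_1$ in place of $N$.

If $|\delta|+\sigma>N_1^{-2}$, Eq. (12) with a large fixed $X$ gives $p_n\to0$. Otherwise take $X=\lfloor x_*\rfloor$. Equations (12) and (19) then give

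$$p_n\le\exp[-x_*\ln(1+\epsilon)+o(x_*)]\to0 .$$

Since $P_n\le p_n+u$, **for $N\ge(1+\epsilon)N_c$ we have $P_n\to0$, however $\theta$ approaches $\theta_q$.** The same holds at the exit, because $(p\Phi)_n\le p_n+p_{n-1}+Ch$ and $p_{n-1}=O(1/N)$ by Eq. (11).

We can also locate the escaped field. Let the maser be tuned, with $(1+\epsilon)N_c\le N\le AN_c$. Let $x(N)$ be the larger root of

$$\ln(N/4x)=\beta/(2\sqrt x),$$

which is the maximum point of $F_N$. Along any subsequence we may pass to a further one on which $L/N$ and $\beta/\sqrt N$ converge. Then $F_N(Ny)/N$ converges uniformly on $[0,4]$ to a function $f(y)$.

This function is convex on an initial interval, possibly empty, and strictly concave after it. It has $f(0)\le0$ and a positive maximum, since $F_N(x_*)\ge cN$. The maximum is therefore attained at a unique $y_0\in(0,1/4]$, and $x(N)/N\to y_0$.

Tuning ensures $|\delta|+\sigma\le N^{-2}$ in this range. Equations (12) and (19) thus give $p_*\le\exp[-Nf(y_0)+o(N)]$. Equations (20) and (21) then give, for $m\le4N$,

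$$N^{-1}\ln p_m\le\max\{0,f(m/N)\}-f(y_0)+C\eta+o(1),$$

with $\eta$ arbitrary. The weight beyond $4N$ vanishes by the tail bounds of Sec. III, and $P$ differs from $p$ by $O(u)$. Thus **in this range the photon number divided by $x(N)$ tends to 1 in probability.** As $N/N_c$ decreases to 1, $x(N)/x_*$ tends to 1. The transition is of first order, with a jump from $n$ photons to $x_*$ photons.

## V. HOW CLOSE CAN THE RADIATION FIELD COME TO A FOCK STATE?

Assume that $I$ contains at least one trapping angle, and that those it contains are proper and lie in its interior. Define

$$\mathcal E_n=\inf_{r>0,\ \theta\in I}(1-P_n).$$

No restriction is now placed on the flux.

For an upper bound, tune the maser to $\theta_q$ and write $\tau_q=\theta_q/g$. Take $N$ to be the smaller of $(1-\epsilon)N_c$ and $\sqrt{n/\kappa\tau_qG_q}$. Then $N\to\infty$ and $u\to0$, so Eq. (22) applies. In particular $\mathcal E_n\to0$.

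For a lower bound, consider any choice of parameters with $P_n\to1$. The averages of $\cos^2(gt\sqrt M)$ and $\sin^2(gt\sqrt n)$ over a transit are at most $1-c$, uniformly on $I$. Equations (2) and (6) therefore give

$$1-P_n\ge\frac{1-p_n+cu}{1+u},$$

so that $u\to0$ and $p_n\to1$. Equation (10) at $m=n$ now gives

$$p_{n-1}\ge[1-o(1)]\,\frac{n}{Ns_n},$$

which forces $N\to\infty$. Equation (11) at $m=M$ gives $\lambda_M\to0$. Hence, along subsequences, $\theta$ tends to a trapping angle $\theta_q$ in $I$.

The assumptions of Sec. IV are therefore satisfied, and $\limsup N/N_c\le1$. Also $(p\bar\Phi)_n\to1/2$, so Eq. (2) yields

$$1-P_n\ge[1-o(1)]\Big(\frac{n}{NG_q}+\kappa\tau_qN\Big).$$

Letting $\epsilon\to0$ in the upper bound, we arrive at the main result. **As $\bar n$, $\sigma$ and $\kappa/g$ tend to zero in any manner, the least steady-state infidelity satisfies**

$$\boxed{\ \mathcal E_n\sim\min_{\theta_q\in I}\ \min_{0<N\le N_c}\Big(\frac{n}{NG_q}+\kappa\tau_qN\Big)\ }\tag{24}$$

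**with $N_c$ given by Eqs. (13) and (15).**

Let $G$ be the largest $G_q$ in $I$. When $b^2/L\to\infty$, Eq. (15) gives $N_c\sim eb^2/M$. The second term of Eq. (24) is then negligible, because $\kappa/g\le e^{-b/4}$. In particular, if $\sigma^2$ and $(\kappa/g)^4$ are $O(\bar n)$, then $b\sim L\sim\hbar\omega/k_BT$, and

$$\mathcal E_n\sim\frac{n(n+1)}{e\,G}\Big(\frac{k_BT}{\hbar\omega}\Big)^2,\qquad N_c\sim\frac{e}{n+1}\Big(\frac{\hbar\omega}{k_BT}\Big)^2 .\tag{25}$$

Since $N_c$ increases with $L$ and $b$, this value of $\mathcal E_n$ remains an asymptotic lower bound for all other small $\sigma$ and $\kappa/g$.

When $b^2/L\to0$, Eq. (15) gives $N_c\sim4L$. The other limiting cases of Eq. (24) are collected below, with $\Lambda=\ln(g/\kappa)$ and, in the last three rows, $\sigma=0$.

| Regime | $\mathcal E_n$ |
|---|---|
| $\bar n$ and $(\kappa/g)^4$ are $O(\sigma^2)$ | $n(n+1)/(4eG\ln^2\sigma)$ |
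| $\sqrt L\ll\Lambda\le L/4$ | $n(n+1)/(16eG\Lambda^2)$ |
| $\Lambda\ll\sqrt L$ and $\kappa L^2/g\to0$ | $(n/4G)\,k_BT/\hbar\omega$ |
| $\kappa L^2/g\to\infty$ | $2\min_q\sqrt{n\kappa\tau_q/G_q}$ |

The first row holds even at $T=0$, so better velocity selection helps only logarithmically. The second and third rows show why the damping during the transit cannot be dropped. It shifts the higher barriers out of alignment with the first, and this can determine the leading behavior even when $\kappa\tau N_c\to0$.

The bound on the Rabi angle is essential. To see this, take $n=1$ and $\sigma=0$, and neglect the duration of the transit, so that [4]

$$\frac{p_m}{p_{m-1}}=\frac{\bar n+N\sin^2(\theta\sqrt m)/m}{1+\bar n}.$$

Set $N=1/\bar n$. The square roots of the squarefree integers are linearly independent over the rationals [11]. By Kronecker's theorem, a sufficiently large $\theta$ can therefore be chosen to make $\sin^2(\theta\sqrt m)$ arbitrarily close to 1 at the odd squares and to 0 at all other $m\le4N$. The product formula then gives $1-p_1\sim2\bar n$.

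Our results are asymptotic, and the proofs give no rate of convergence. At the experimental values quoted in Ref. [6], $L$ is only about 3.4, and we claim no numerical accuracy there. It may be noted, however, that the angle used there is close to $\pi/2$, for which the barriers are $4,16,36,\ldots$. The simulated distribution, centered on 14 photons, has passed the first barrier and lies just below the second.

The results also concern only the steady state of a resonant maser pumped at random by excited atoms that do not decay. By Eq. (8), the first barrier of a tuned maser with $u\le1$ is crossed at a rate $O(\bar n+N\sigma^2)$ per photon lifetime. A pulsed experiment [3] can end long before this happens, and feedback with absorbing atoms [12] can undo a crossing. Neither is restricted by Eq. (24).
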